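# Initial terms and the basis theorems for universal Schur P- and Q-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The basis theorem of Nakagawa and Naruse says that the universal Schur $P$- and $Q$-functions are formal bases of two rings of supersymmetric series over the Lazard ring. We prove it by determining the possible first terms of such a series. The proof needs no factorization formula, auxiliary Schur functions, Pfaffians or classical basis theorem. The transposed argument proves their basis theorem for the dual factorial functions, with two amendments that we show are necessary.

## 1. The theorem and previous proofs

Let $R$ be an integral domain in which $2\ne0$, with a one-dimensional commutative formal group law $u\oplus v$. Write $\bar u=-u+\cdots$ for the inverse and $u\ominus v=u\oplus\bar v$. The series $u\ominus v=u-v+\cdots$ vanishes at $u=v$, so

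$$u\ominus v=(u-v)\cdot(\text{a unit}).\tag{1}$$

In particular, $t\oplus t$ is a unit multiple of $t-\bar t$. For the $Q$-functions we also assume

$$R/2R\text{ is an integral domain, and }\ t\oplus t\not\equiv0\pmod 2.\tag{$*$}$$

The Lazard ring $\mathbb L$ with its universal law satisfies these hypotheses. Indeed, it is a polynomial ring over $\mathbb Z$ [La], and its law specializes to $u+v+uv$, for which $t\oplus t=2t+t^2$. Polynomial and power series rings over $\mathbb L$ inherit the hypotheses.

Let $\Gamma_n$ be the ring of symmetric series $f\in R[[x_1,\dots,x_n]]$ such that $f(t,\bar t,x_3,\dots,x_n)$ is independent of $t$. This condition is empty if $n<2$. Let $\Gamma_n^+$ consist of the $f\in\Gamma_n$ such that $t\oplus t$ divides $f(t,x_2,\dots,x_n)-f(0,x_2,\dots,x_n)$.

For $g_1,\dots,g_r\in R[[t]]$, put

$$S(x_1,\dots,x_n)=\sum_{(i_1,\dots,i_r)}\ \prod_{s=1}^r\Bigg(g_s(x_{i_s})\prod_{j\notin\{i_1,\dots,i_s\}}\frac{x_{i_s}\oplus x_j}{x_{i_s}\ominus x_j}\Bigg).\tag{2}$$

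The sum is over sequences of distinct elements of $\{1,\dots,n\}$, and is zero if $r>n$.

Let $\mathcal{SP}_n$ be the set of strict partitions $\lambda=(\lambda_1>\dots>\lambda_r>0)$ with $r\le n$. Taking $g_s=t^{\lambda_s}$ in (2) defines $P_\lambda$. Taking $g_s=(t\oplus t)t^{\lambda_s-1}$ defines $Q_\lambda$. This is [NN, Definition 2.1] with the parameters set to zero, since each sequence accounts for $(n-r)!$ permutations.

A *formal basis* of a module of series is a family whose possibly infinite linear combinations give every element of the module exactly once.

**Theorem 1** ([NN, Theorem 2.1] when $R=\mathbb L$).

1. The $P_\lambda$, $\lambda\in\mathcal{SP}_n$, form a formal $R$-basis of $\Gamma_n$.
2. If $(*)$ holds, the $Q_\lambda$, $\lambda\in\mathcal{SP}_n$, form a formal $R$-basis of $\Gamma_n^+$.

### Previous proofs

Pragacz [Pr, Theorem 2.11] proved the polynomial version of part 1 for the additive law. Ikeda and Naruse [IN, §3] followed his strategy to prove both parts for the law $u+v+\beta uv$. For the universal law, [NN] refers to the same strategy, and [NN16, §4] gives a fuller treatment.

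That strategy is an induction on $n$, with separate even and odd cases. One subtracts a lift of a specialization of $f$ and divides the remainder by $\prod(x_i\oplus x_j)$. One then expands the quotient in deformed Schur functions, which need their own basis theorem. A factorization formula converts the result back to $P$- or $Q$-functions.

Other arguments cover special cases. For the additive law over a field of odd characteristic, Tan [Ta, Proposition 4.1] proves part 1 for polynomials, using the Pfaffian formula and the lexicographic leading term of $P_\lambda$. Over $\mathbb Q(\beta)$, Iwao [Iw] reduces the $K$-theoretic cancellation condition to the additive one by a change of variables. In both settings $2$ is invertible, so the distinction between $\Gamma_n$ and $\Gamma_n^+$ disappears.

### What is new

We replace the inductive strategy by two short observations, valid integrally over $\mathbb L$:

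- The initial exponent of a nonzero element of $\Gamma_n$ is a strict partition.
- For an element of $\Gamma_n^+$, the initial coefficient is divisible by $2^r$, where $r$ is the length of that partition.

The initial terms of $P_\lambda$ and $Q_\lambda$ can be read directly from (2), and Theorem 1 follows by subtraction.

Subtracting leading terms is the classical method for symmetric polynomials, and we claim no novelty for its use in the additive case. Lemma 3(a)–(c) is the standard check that the functions are supersymmetric; compare [NN16, Proposition 4.4]. We prove it here so that Lazard's description of $\mathbb L$ is the only non-elementary input.

Section 2 is the complete proof of Theorem 1. Section 3 derives the dual basis theorem [NN, Theorem 3.1] in corrected form, and Section 4 gives counterexamples to its literal wording.

## 2. Proof of Theorem 1

For $\alpha\in\mathbb Z_{\ge0}^n$, let $|\alpha|$ be the sum of its entries and $\ell(\alpha)$ the number of nonzero entries. Partitions are padded with zeros.

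Say that $\alpha$ *precedes* $\beta$, written $\alpha\prec\beta$, if $|\alpha|<|\beta|$, or if $|\alpha|=|\beta|$ and $\alpha$ is lexicographically larger. Each exponent has finitely many predecessors. The *initial term* $\operatorname{in}(f)$ of a nonzero series is its first nonzero term. Since $R$ is a domain, $\operatorname{in}(fg)=\operatorname{in}(f)\operatorname{in}(g)$. The following is also immediate.

> **(T)** Suppose each series $f_\alpha$ in a family has initial exponent $\alpha$. Then every sum $\sum c_\alpha f_\alpha$ converges. Its initial term is $c_\alpha\operatorname{in}(f_\alpha)$ for the first $\alpha$ with $c_\alpha\ne0$. In particular, the sum determines the coefficients.

**Lemma 1.** If $f\in\Gamma_n$ has initial term $cx^\alpha$, then $\alpha\in\mathcal{SP}_n$.

*Proof.* By symmetry, $\alpha$ is weakly decreasing. Suppose that $\alpha_i=\alpha_{i+1}=k>0$. After the substitution $x_i=t$, $x_{i+1}=\bar t$, the coefficient of

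$$t^{2k}\prod_{j\ne i,i+1}x_j^{\alpha_j}$$

must vanish. A monomial $x^\beta$ can contribute to it only if $\beta$ agrees with $\alpha$ outside positions $i,i+1$ and $\beta_i+\beta_{i+1}\le2k$. If such a $\beta$ differs from $\alpha$, then it precedes $\alpha$, possibly after exchanging these two entries. So $x^\beta$ does not occur in $f$. The coefficient is therefore $(-1)^kc\ne0$, a contradiction. ∎

Put $\theta(t)=(t\oplus t)/t=2+\cdots$ and

$$[[x]]^\alpha=x^\alpha\prod_{i:\,\alpha_i>0}\theta(x_i),\qquad\text{so that}\qquad\operatorname{in}([[x]]^\alpha)=2^{\ell(\alpha)}x^\alpha.$$

**Lemma 2.** Assume $(*)$. Every $f\in\Gamma_n^+$ has the form $\sum c_\alpha[[x]]^\alpha$ with $c_\alpha\in R$. Hence, by (T), if $\operatorname{in}(f)=cx^\alpha$, then $2^{\ell(\alpha)}$ divides $c$.

*Proof.* The ring $B=R[[t]]/(\theta)$ has no $2$-torsion. Indeed, if $2g=\theta h$, then reduction modulo $2$ and $(*)$ show that $2$ divides $h$, so $\theta$ divides $g$.

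For $j\ne i$, the series $\theta(x_j)$ has constant term $2$. It is therefore a non-zero-divisor in

$$R[[x_1,\dots,x_n]]/(\theta(x_i))\cong B[[x_k:k\ne i]].$$

Thus dividing by $\theta(x_j)$ preserves divisibility by $\theta(x_i)$. Consequently, a series divisible by several of the $\theta(x_i)$ is divisible by their product.

For $J\subseteq\{1,\dots,n\}$, let $f_J$ be the sum of the terms of $f$ that involve exactly the variables indexed by $J$. Fix $i\in J$, and regard $f_J$ as a series in the other variables with coefficients in $R[[x_i]]$. Each nonzero coefficient is also a coefficient of $f-f|_{x_i=0}$, so it is divisible by $x_i\theta(x_i)$.

Hence $f_J/\prod_{i\in J}x_i$ is divisible by $\prod_{i\in J}\theta(x_i)$, with quotient a series in the variables indexed by $J$. Expand the quotient in monomials and sum over $J$. ∎

**Lemma 3.** The sum (2) has the following properties.

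- **(a)** It is a symmetric power series.
- **(b)** $S(x_1,\dots,x_{n-2},t,\bar t)=S(x_1,\dots,x_{n-2})$.
- **(c)** Let $d(t)$ be $t$ or $t\oplus t$. If $d$ divides every $g_s$, then $S(x_1,\dots,x_n)\equiv S(x_1,\dots,x_{n-1})\pmod{d(x_n)}$.
- **(d)** For $\lambda\in\mathcal{SP}_n$, we have $\operatorname{in}(P_\lambda)=x^\lambda$ and $\operatorname{in}(Q_\lambda)=2^{\ell(\lambda)}x^\lambda$.

In particular, $S\in\Gamma_n$, and $S\in\Gamma_n^+$ if $t\oplus t$ divides every $g_s$.

*Proof.* Let $V=\prod_{i<j}(x_i-x_j)$. By (1), the product of $V$ with any summand is a power series.

(a) The sum is symmetric, so $VS$ is antisymmetric. Each homogeneous component of $VS$ is then a linear combination of alternants $\det(x_i^{\alpha_j})$, and these are divisible by $V$.

(b) No denominator vanishes under the substitution, so we may substitute term by term. If the sequence contains $n-1$ or $n$, the first of these to occur contributes the factor $t\oplus\bar t=0$. In every other summand, the factors with $j=n-1$ and $j=n$ cancel each other.

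(c) Work modulo $d(x_n)$. Each $x_i$ with $i<n$ is a non-zero-divisor. So is $x_i-x_j$ for $i<j$, because the automorphism $x_i\mapsto x_i-x_j$ fixes $d(x_n)$. We may therefore invert $V$ and compute term by term. A summand whose sequence contains $n$ vanishes. In the others, each factor with $j=n$ equals $1$, since $\bar x_n\equiv x_n$.

(d) We have $\operatorname{in}(x_i\ominus x_j)=\pm\operatorname{in}(x_i\oplus x_j)$, with sign $+$ if $i<j$. So $V$ times a summand of $P_\lambda$ has initial term

$$\pm\operatorname{in}(V)\,x_{i_1}^{\lambda_1}\cdots x_{i_r}^{\lambda_r}.$$

Since $\lambda$ is strict, the sequence $(1,\dots,r)$ gives an exponent that strictly precedes all the others, and its sign is $+$. For $Q_\lambda$, each of these terms is multiplied by $2^r$. ∎

*Proof of Theorem 1.* Let $G_\lambda$ be $P_\lambda$ in part 1 and $Q_\lambda$ in part 2. By Lemma 3 and (T), every sum $\sum c_\lambda G_\lambda$ converges and determines its coefficients. It lies in $\Gamma_n$, respectively $\Gamma_n^+$. For the latter, note that division by $t\oplus t$ lowers the order of a series by just one, so the sum of the quotients also converges.

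Conversely, let $f\ne0$ lie in $\Gamma_n$, respectively $\Gamma_n^+$. By Lemmas 1, 2 and 3(d), we have $\operatorname{in}(f)=c\operatorname{in}(G_\lambda)$ for some $c\in R$ and $\lambda\in\mathcal{SP}_n$. Subtract $cG_\lambda$ and repeat. The initial exponent moves strictly later at each step, so the remainders tend to zero. ∎

**Remark.** Hypothesis $(*)$ cannot simply be dropped. For the additive law over $\mathbb Z$, the polynomial $2x_1x_2(x_1+x_2)$ lies in $\Gamma_2^+$ but equals $Q_{(2,1)}/2$.

## 3. The dual basis theorem

Let $\Lambda$ be the ring of symmetric functions over $\mathbb Z$ in $y_1,y_2,\dots$. Put $H=\mathbb L\otimes\Lambda$, a polynomial ring over $\mathbb L$, and

$$\Delta(t)=\prod_j\frac{1-\bar ty_j}{1-ty_j}\in H[[t]],\qquad\Delta_n=\Delta(x_1)\cdots\Delta(x_n).$$

Introduce parameters $b=(b_1,b_2,\dots)$. We treat two cases together. In both, $\phi_0=1$, and for $k\ge1$ we set

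$$\phi_k(t|b)=\begin{cases}(t\oplus b_1)\cdots(t\oplus b_k)&\text{in case P},\\ (t\oplus t)(t\oplus b_1)\cdots(t\oplus b_{k-1})&\text{in case Q}.\end{cases}$$

Taking $g_s=\phi_{\lambda_s}(t|b)$ in (2) defines the factorial function $G_\lambda(x|b)$. At $b=0$ it is $G_\lambda=P_\lambda$ or $Q_\lambda$.

Following [NN, §3], define the one-row duals $e_k(b)$ and the duals $E_\lambda(b)$ by

$$\Delta(t)=\sum_{k\ge0}\phi_k(t|b)\,e_k(b),\qquad\Delta_n=\sum_{\lambda\in\mathcal{SP}_n}G_\lambda(x|b)\,E_\lambda(b).\tag{3}$$

The second identity is required for all even $n$ in case P, and for all $n$ in case Q. This is the meaning of the inverse limits in [NN]. There the duals are written $\widehat q^{\,\mathbb L}$ in case P and $\widehat p^{\,\mathbb L}$ in case Q.

Let $A$ be the $\mathbb L[[b]]$-algebra generated by the $e_k(b)$. Let $A_n$ be the $\mathbb L[[b]]$-span of the products of at most $n$ factors $e_k(b)$ with $k\ge1$. Define $H_\infty$ and $H_n$ in the same way over $\mathbb L$, using $e_k=e_k(0)$.

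For an $\mathbb L$-submodule $M\subseteq H$, let $M[[b]]$ be the module of all formal series in $b$ with coefficients in $M$. Convergence means that each coefficient is eventually constant, and a bar over a module denotes closure. A *topological basis* is a family $z_i$ such that every element is uniquely $\sum c_iz_i$ with $c_i\in\mathbb L[[b]]$ and $c_i\to0$.

**Theorem 2.** The identities (3) have unique solutions in $H[[b]]$, and the following hold.

- **(i)** The $E_\lambda(0)$ with $\lambda\in\mathcal{SP}_n$ form an $\mathbb L$-basis of $H_n$. Hence all the $E_\lambda(0)$ form an $\mathbb L$-basis of $H_\infty$.
- **(ii)** Let $r=\ell(\lambda)$. Then $E_\lambda(b)\in\overline{A_r}$, except in case P with $r$ odd, where $E_\lambda(b)\in\overline{A_{r+1}}$. The exception disappears on setting $b_1=0$.
- **(iii)** The $E_\lambda(b)$ are linearly independent over $\mathbb L[[b]]$ and form a topological basis of $\overline A$.

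Part (i) is exactly [NN, Theorem 3.1] at $b=0$, the setting treated in [NN16, §5]. For general $b$, [NN] states neither the closures nor the parity exception. Section 4 shows that both are needed. The $K$-theoretic treatment in [BIIY] likewise works in a completion and sets the first parameter to zero in case P.

*Proof.* We fix $n$ in Steps 1–3.

**Step 1: transposing the triangular matrix.** We have $\Delta(t)\Delta(\bar t)=1$, and $t-\bar t$ divides $\Delta(t)-1$. Hence $\Delta_n\in\Gamma_n^+$ over the ring $H$. Theorem 1 gives unique $E^n_\lambda\in H$ with

$$\Delta_n=\sum_{\lambda\in\mathcal{SP}_n}G_\lambda E_\lambda^n.$$

For $n=1$ these coefficients are the $e_k$, and $e_0=1$.

Write $\phi_\alpha=\prod_i\phi_{\alpha_i}(x_i|0)$ and $e_\alpha=\prod_ie_{\alpha_i}$, so that $\Delta_n=\sum_\alpha\phi_\alpha e_\alpha$. Here $\phi_\alpha$ is $x^\alpha$ in case P and $[[x]]^\alpha$ in case Q. By Lemmas 2 and 3,

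$$G_\lambda=\sum_{\alpha\succeq\lambda}c_{\lambda\alpha}\phi_\alpha,\qquad c_{\lambda\alpha}\in\mathbb L,\quad c_{\lambda\lambda}=1.$$

Comparing coefficients of $\phi_\alpha$, as (T) allows, gives the finite sums

$$e_\alpha=\sum_{\lambda\in\mathcal{SP}_n,\ \lambda\preceq\alpha}c_{\lambda\alpha}E^n_\lambda.\tag{4}$$

So the span of the $E_\lambda^n$ contains $H_n$. The equations with $\alpha\in\mathcal{SP}_n$ are unitriangular, and solving them shows that $E_\lambda^n\in H_n$. They also show that the $E^n_\lambda$ are independent if the $e_\lambda$, for $\lambda$ strict, are.

**Step 2: independence.** As a function of $y$, the coefficient of $t^k$ in $\Delta(t)$ has degree $k$. Its top component $q_k$ is given by

$$\sum_kq_kt^k=\prod_j\frac{1+ty_j}{1-ty_j}=\prod_j\Big(1+2\sum_{m\ge1}t^my_j^m\Big).$$

For $k\ge1$, the top component of $e_k$ is therefore $q_k$ in case P. It is $q_k/2$ in case Q, by induction from $\Delta(t)-1=\theta(t)\sum_{k\ge1}e_kt^k$. Since $\mathbb L$ is free over $\mathbb Z$, it suffices to show that the products $\prod_{i\le\ell(\lambda)}(q_{\lambda_i}/2)$, for $\lambda$ strict, are independent over $\mathbb Z$.

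They are even independent modulo $2$. The displayed formula gives $q_k/2\equiv p_k=\sum_jy_j^k$. If $\lambda$ and $\mu$ are strict and $\ell(\mu)\le\ell(\lambda)$, the coefficient of $y^\lambda$ in $\prod_{i\le\ell(\mu)}p_{\mu_i}$ is $\delta_{\lambda\mu}$. So a term of maximal length in a relation cannot cancel.

Thus the $E^n_\lambda$ form a basis of $H_n$.

**Step 3: adding the parameters.** Lemma 3 and Theorem 1 over $\mathbb L[[b]]$ give

$$G_\lambda(x|b)=\sum_{\mu\in\mathcal{SP}_n}m_{\lambda\mu}(b)\,G_\mu,\qquad m_{\lambda\mu}(0)=\delta_{\lambda\mu}.$$

By (2), the left side has order at least $|\lambda|$ in $x$ and $b$ jointly. Applying (T) to the coefficient of each monomial in $b$ shows that $m_{\lambda\mu}$ has order at least $|\lambda|-|\mu|$. We may therefore rearrange sums, and the identity $\Delta_n=\sum_\lambda G_\lambda(x|b)E^n_\lambda(b)$ is equivalent to

$$\sum_{\lambda\in\mathcal{SP}_n}m_{\lambda\mu}(b)\,E^n_\lambda(b)=E^n_\mu\qquad(\mu\in\mathcal{SP}_n).$$

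The constant term says that $E^n_\mu(0)=E^n_\mu$. For $\gamma\ne0$, the coefficient of $b^\gamma$ expresses the $b^\gamma$-coefficient of $E^n_\mu(b)$ as a finite $\mathbb L$-linear combination of lower-degree coefficients of the $E^n_\lambda(b)$. So there is a unique solution in $H[[b]]$, and

$$E^n_\lambda(b)\in H_n[[b]].\tag{5}$$

The same argument applies with $b_1=0$. The case $n=1$ gives the $e_k(b)$ and shows that they lie in $H_1[[b]]$.

**Step 4: varying $n$.** Set the last two variables to zero. Lemma 3(b) and uniqueness give $E_\lambda^{n+2}(b)=E_\lambda^n(b)$ for $\lambda\in\mathcal{SP}_n$. In case Q, or when $b_1=0$, Lemma 3(c) similarly gives $E_\lambda^{n+1}(b)=E_\lambda^n(b)$.

Hence $E_\lambda(b)$ exists and is unique. It equals $E^n_\lambda(b)$ for every even $n\ge\ell(\lambda)$. In case Q, or when $b_1=0$, it does so for every $n\ge\ell(\lambda)$. This proves (i).

Now suppose that the constant terms of a family $z_i\in M[[b]]$ span $M$. Then every element of $M[[b]]$ is $\sum c_iz_i$ with $c_i\to0$, and the $c_i$ are unique if the constant terms form a basis. To see this, write $c_i=\sum_\gamma c_{i\gamma}b^\gamma$ and induct on $|\gamma|$. At each stage, the finite sum $\sum_ic_{i\gamma}z_i(0)$ must equal an element of $M$ that is already determined.

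Since $e_k(b)\in H_1[[b]]$, we have $A_n\subseteq H_n[[b]]$ and $A\subseteq H_\infty[[b]]$. The preceding observation, applied to products of the $e_k(b)$, gives

$$\overline{A_n}=H_n[[b]],\qquad\overline A=H_\infty[[b]].$$

Now (ii) follows from (5). Part (iii) follows from (i) and the same observation, applied to the $E_\lambda(b)$. ∎

## 4. The amendments in Theorem 2 are necessary

These examples are not used in the proofs above.

**The parity exception.** In case P, take $n=2$ and $(x_1,x_2)=(\bar b_1,\bar b_2)$ in (3). For $k\ge2$, the series $\phi_k(t|b)$ vanishes at both points. Only $\lambda=\varnothing$ and $\lambda=(1)$ survive, giving

$$\Delta(\bar b_1)\Delta(\bar b_2)=1+(\bar b_1\oplus\bar b_2)\,E_{(1)}(b).$$

Suppose $E_{(1)}(b)\in\overline{A_1}=H_1[[b]]$. Substituting $b_i\mapsto\bar b_i$ then shows that $\Delta(b_1)\Delta(b_2)\in H_1[[b]]$. Hence $e_2e_1\in H_1$, contrary to Step 2. So $E_{(1)}(b)\notin\overline{A_1}$.

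**Infinite sums in (iii).** In both cases $\Delta(\bar b_1)\in A$, by the first identity in (3). By the second, its square has the expansion

$$\Delta(\bar b_1)^2=\sum_{\lambda\in\mathcal{SP}_2}G_\lambda(\bar b_1,\bar b_1|b)\,E_\lambda(b).$$

On specializing to the additive law,

$$G_{(k)}(x_1,x_2|b)=(x_1+x_2)\,\frac{\phi_k(x_1|b)-\phi_k(x_2|b)}{x_1-x_2}.$$

At $x_1=x_2=-b_1$ this equals $-2b_1\phi_k'(-b_1|b)$, which is nonzero for all $k\ge2$. The expansion thus has infinitely many nonzero coefficients. By uniqueness, finite linear combinations of the $E_\lambda(b)$ do not exhaust $A$.

**The closure in (ii).** In case Q we show that $E_{(2,1)}(b)\notin A$. It suffices to do so after specializing to the additive law over $\mathbb Z$. Put $a_i=-b_i$ and $z_i=\Delta(a_i)$, and let $K$ be the fraction field of $\mathbb Z[[b]]$.

Set $y_j=0$ for $j>m$. The $m\times m$ matrix

$$\frac1{z_i}\frac{\partial z_i}{\partial y_j}=\frac{2a_i}{1-a_i^2y_j^2}$$

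is nonsingular by Cauchy's determinant. So $z_1,\dots,z_m$ are algebraically independent over $K$. By (3) they lie in $K[e_1(b),\dots,e_m(b)]$. Hence the $e_k(b)$ with $k\ge1$ are algebraically independent over $K$ as well.

The identities (3) give

$$z_1=1+2a_1e_1(b),\qquad z_2=1+2a_2e_1(b)+2a_2(a_2-a_1)e_2(b),$$

$$z_1z_2=4a_1a_2(a_1+a_2)\,E_{(2,1)}(b)+\big(\text{a linear combination of }1,\,e_1(b),\,e_2(b)\big).$$

In the unique expression of $E_{(2,1)}(b)$ as a polynomial over $K$ in the $e_k(b)$, $k\ge1$, the coefficient of $e_1(b)e_2(b)$ is therefore $(a_2-a_1)/(a_1+a_2)$. This is not in $\mathbb Z[[b]]$, so $E_{(2,1)}(b)\notin A$.
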